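# THETA-HYPERPLANES OF CURVES WITH MAXIMAL GALOIS ACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaso asked whether a smooth canonical curve is determined by its unordered set of theta-hyperplanes. In genus at least 4 this is known for the general curve. We prove it, in all sufficiently large genera, for every curve whose Galois action on the 2-torsion of the Jacobian is the full symplectic group and which has an irreducible one-nodal reduction at some place of residue characteristic different from 2. The criterion applies to individual curves over number fields, and to the general member of any Lefschetz pencil with full monodromy modulo 2. The proof compares the Galois orbit of a hypothetical second curve with a Bézout bound on the moduli space.

## 1. Introduction

Let $X\subset\mathbb P^{g-1}$ be a smooth complex canonical curve of genus $g$. A theta-characteristic with $h^0=1$ gives a hyperplane cutting on $X$ twice an effective divisor. Let $\theta(X)$ be the set of these *theta-hyperplanes*. It has at most $N_g=2^{g-1}(2^g-1)$ elements. In [Ca], Caporaso asks whether $\theta(X)=\theta(X')$ always implies $X=X'$.

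Caporaso and Sernesi proved this for general curves, in genus 3 in [CS1] and in higher genus in [CS2]. Lehavi proved it for all smooth plane quartics [L1]. For general curves of small genus there are reconstruction procedures; see [L2] and [CL]. Grushevsky and Salvati Manni recover a general principally polarized abelian variety from the labelled, non-projectivized gradients of its odd theta functions [GSM].

The proof in [CS2] degenerates to a general union of two rational normal curves, and produces an unspecified open subset of $M_g$. It does not decide the question for a given curve over $\overline{\mathbb Q}$, or for the general curve on a given surface.

Our main result, Theorem 10, gives a criterion for a single curve. Let $g$ be large, and let $X$ be defined over a field $k\subset\mathbb C$, with Jacobian $J$. Then $\theta(X)$ determines $X$ among *all* smooth complex canonical curves, provided that:

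**(G)** the map $\mathrm{Gal}(\bar k/k)\to \mathrm{Sp}(J[2])$ is surjective;

**(N)** at some discrete valuation of $k$, of residue characteristic $\neq2$, the stable reduction of $X$ is irreducible with exactly one node.

No generality is required of $X$ or of its reduction, and nothing is assumed about the field of definition or the reduction of the second curve. In Corollary 11 we deduce the Caporaso–Sernesi theorem for families which may be only one-dimensional.

The difficulty is that $\theta(X)$ carries no labels. Each curve with these theta-hyperplanes puts its own affine structure over $\mathbb F_2$ on this set. If two structures agree, so do the curves (Proposition 1). We show in three steps that they agree.

First, we bound the number of curves for which $g$ given independent theta-hyperplanes lie in a small affine subspace. The bound is $g^{O(g)}$.

Second, under (G) the Galois group fixing these $g$ hyperplanes has order exponential in $g^2$. So a second curve $X'$ must have a large stabilizer. This forces the two affine structures to agree up to $O(g^{2/3})$ coordinates.

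Finally, we use the conjugates of the nodal place to match the remaining coordinates.

The question for all curves remains open. Our lower bound on $g$ is an absolute constant, which we have not computed.

## 2. Counting curves with given theta-hyperplanes

Throughout, $g$ is sufficiently large and implied constants are absolute. Canonical curves are smooth.

Put $V=J[2]$, with Weil pairing $\langle\,,\rangle$. The theta-characteristics form the affine space $Q$ of quadratic forms on $V$ with polar form $\langle\,,\rangle$; here $(m+a)(b)=m(b)+\langle a,b\rangle$ (see [M2], [H]). A *flat* is an affine subspace of $Q$. It is *odd* if all its elements are odd. We use the following standard facts.

**(1)** $\mathrm{Sp}(V)$ is 2-transitive on odd forms, and transitive on odd flats of a given dimension.

**(2)** For $a\ne0$, exactly $4^{g-1}$ odd forms have $m(a)=1$. The other $4^{g-1}-2^{g-1}$ have $m(a)=0$.

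**(3)** A flat of codimension $d$ contains $2^{2g-d-1}+O(2^g)$ odd forms.

**Definition.** Suppose $\#\theta(X)=N_g$, and identify $\theta(X)$ with the set of odd forms. Let $\mathcal A(X)$ be the $(2g+1)$-dimensional space of functions on $\theta(X)$ of the form $m\mapsto m(a)+c$, with $a\in V$ and $c\in\mathbb F_2$.

The space $Q$ is the set of linear forms on $\mathcal A(X)$ sending $1$ to $1$. The odd forms inside $Q$ determine the pairing.

**Proposition 1.** *If $\theta(X)=\theta(X')$ has $N_g$ elements and $\mathcal A(X)=\mathcal A(X')$, then $X=X'$.*

*Remark.* The proof glues the Jacobians along their 2-torsion, as in [K], and adapts the Gauss map argument behind Sasaki's lemma [Sa]. The use of the addition formula follows [GSM].

*Proof.* Use the embeddings to identify the tangent spaces of $J$ and $J'$ with $\mathbb C^g$. By hypothesis we can choose symplectic bases so that $\nabla\theta_\mu(0)$ and $\nabla\theta'_\mu(0)$ are proportional for every characteristic $\mu$. With the standard second order theta functions, put
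$$F(z,z')=\sum_\sigma\Theta_\sigma(z)\Theta'_\sigma(z').$$
The addition formula
$$\theta_{(a,b)}(2z)\,\theta_{(a,b)}(2u)=\sum_\sigma(-1)^{\sigma\cdot b}\Theta_\sigma(z+u)\Theta_{\sigma+a}(z-u)$$
gives
$$\sum_\mu\theta_\mu(2z)\theta'_\mu(2z')\theta_\mu(2u)\theta'_\mu(2u')=2^gF(z+u,z'+u')F(z-u,z'-u').$$
Differentiating at $u=u'=0$, we see that the matrix $(\partial_{z_i}\partial_{z'_j}\log F)$ is symmetric. Let $D\subset J\times J'$ be a component of $\mathrm{div}\,F$. The double pole along $D$ shows that the conormal vectors $(\xi,\xi')$ of $D$ satisfy $\xi\wedge\xi'=0$.

The system $|2\Theta|$ is free, so $D$ contains no fibre of either projection. We claim that, if $\mathrm{div}\,F\ne D$, the slices $D_{z'}\subset J$ have class $\Theta$.

Their class corresponds to a symmetric endomorphism $1+\gamma$, with $-1\le\gamma\le1$ and $\gamma\neq\pm1$. The eigenvalues of $\gamma$ are algebraic integers with all conjugates in $[-1,1]$, so $\gamma^2$ is idempotent. Since $(J,\Theta)$ is indecomposable, either $\gamma=0$ or $\gamma^2=1$. In the second case, $D_{z'}$ and its residual divisor are pulled back from the two factors of an isogeny $\pi:J\to J_1\times J_2$. The corresponding line bundles $L_1,L_2$ do not depend on $z'$, because $\pi^*$ has finite kernel. The sections $F(\cdot,z')$ span $H^0(2\Theta)$, so $H^0(2\Theta)=\pi^*H^0(L_1\boxtimes L_2)$. Then $\deg\pi=1$, contradicting indecomposability.

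This proves the claim, and the same holds for the slices in $J'$. In all cases the slices are ample.

The Gauss map of a reduced ample divisor is dominant. Hence the conormal vectors of $D$ are dense in a linear space, the annihilator of the Lie algebra of the stabilizer of $D$. This space projects onto both factors $\mathbb C^g$, since the slices are ample. As $\xi\wedge\xi'$ vanishes on it, it equals $\{(\xi,c\xi)\}$ for some $c\ne0$. Thus, on the universal cover, $D=\{z+cz'\in\Delta\}$ for an ample divisor $\Delta\subset J$.

The translates of $\Delta$ are not all linearly equivalent, so $\mathrm{div}\,F\ne D$. By the claim $\Delta$ is a theta divisor. It has trivial stabilizer, so multiplication by $c$ induces a homomorphism $J'\to J$. By the claim for $J'$, the divisor $c^*\Delta$ has class $\Theta'$. We have found an isomorphism of polarized Jacobians with scalar differential. Torelli's theorem gives $X=X'$. ∎

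Fix a set $Z$ of $N_g$ hyperplanes, and let $\mathcal S$ be the set of canonical curves $X'$ with $\theta(X')=Z$. It is finite by Proposition 1. A *basis* is a set of $g$ linearly independent elements of $Z$. For a basis $B$, let $\mathcal S(B,t)$ be the set of $X'\in\mathcal S$ for which $B$ lies in a flat of dimension $t$.

**Proposition 2.** $\ \#\mathcal S(B,t)\le 2^{O(g(t+\log g))}$.

*Proof.* Let $M$ be the moduli space of curves with level 8 structure, of degree $d=\#\mathrm{Sp}_{2g}(\mathbb Z/8)$ over the moduli stack. Let $M^*$ be its normal Satake compactification. The boundary has codimension at least 2, and the Hodge line bundle $\lambda$ is ample on $M^*$.

On $\overline M_g$, both $\lambda$ and $\kappa_1-\lambda=11\lambda-\delta$ are nef [CH]. Moreover $\kappa_1^{3g-3}\le C^g(2g)!\,(3g-3)!$ for a constant $C$ ([Gr], [ST]). So on $M^*$ we have
$$\lambda^{3g-3}\le d\,g^{O(g)}.$$

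Fix odd characteristics $\mu_1,\dots,\mu_g$ lying in a flat of dimension $t$. There are at most $4^{g(t+1)}2^{tg}$ choices. Let $\omega_i$ be the differential given by $\nabla\theta_{\mu_i}(0)$; it has weight $1/2$. For $y\in\mathbb P^{g-1}$, form the resultant
$$R(u,u')=\mathrm{Res}\Big(\sum u_iy_i\omega_i,\ \sum u'_iy_i\omega_i\Big).$$
It has degree $2g-2$ in each of $u,u'$. The resultant of two differentials takes values in the Deligne pairing $\langle\omega,\omega\rangle\cong\lambda^{12}$. So the coefficients of $R$ are sections of
$$\mathcal L=\lambda^{2g+10}\boxtimes\mathcal O(4g-4)$$
on $M\times\mathbb P^{g-1}$, and they extend to $M^*\times\mathbb P^{g-1}$.

Take equations $l_1,\dots,l_g$ of the elements of $B$ as coordinates. Where the $y_i\omega_i$ embed the curve, with image $X''$, the form $R$ is the Chow form of $X''$. The hyperplane $\sum u_il_i=0$ then cuts an even divisor exactly when $R(u,\cdot)$ is a square.

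Being a square is given by equations of degree $g$ in the coefficients, by an argument of Hilbert. Indeed, it suffices to test on lines. A polynomial $f$ of degree $\le2g-2$ is a square exactly when $f'p=2fp'$ has a nonzero solution $p$ of degree $\le g-1$, and this is the vanishing of $g\times g$ minors.

Imposing these equations for all elements of $Z$, we get a set of sections of the ample bundle $\mathcal L^g$. By Bézout's inequality, they have at most
$$(g\mathcal L)^{4g-4}\le d\,g^{O(g)}$$
isolated common zeros.

A curve $X'\in\mathcal S(B,t)$ with a level structure gives a common zero for one choice of the $\mu_i$. This zero is isolated. Indeed, a nearby zero gives a curve $X''$ on which each element of $Z$ has the same characteristic as on $X'$, so $X''=X'$ by Proposition 1; and only finitely many points give $X'$. Each $X'$ has at least $d/84g$ non-isomorphic level structures. The bound follows. ∎

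## 3. The stabilizer of a second curve

From now on $X$ satisfies (G), and $G=\mathrm{Sp}(V)$. Some odd theta-characteristic has $h^0=1$, so all do, and $Z=\theta(X)$ has $N_g$ elements.

The group $\mathrm{Aut}(\mathbb C/k)$ acts on $\mathcal S$. By Proposition 1 it acts through $G$; in particular the members of $\mathcal S$ are defined over $\bar k$. Put $t=\lceil2\log_2g\rceil$.

**Lemma 3.** *For each $X'\in\mathcal S$, some odd flat of $X'$ of dimension $t$ contains a basis. For $X$ itself, every such flat does.*

*Proof.* We use a normalization familiar from Forster's work [F]. It is classical that $Z$ spans $\mathbb C^g$. The function $P\mapsto\#(Z\cap P)$ on linear subspaces is supermodular, so there is a unique largest $P$ maximizing $\#(Z\cap P)/\dim P$. It is Galois invariant, hence is the whole space. Thus the configuration $Z$ is semistable.

By the Kempf–Ness theorem, its orbit closure contains a configuration of unit vectors $v_m$ with $N_g^{-1}\sum v_mv_m^*=I/g$. The mean of $|(v_{m_1},v_{m_2})|^2$ over distinct pairs is then at most $1/g$.

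Put $r=2^t\geq g^2$. By (1), some odd flat $\Phi$ of $X'$ of dimension $t$ satisfies, in the Hilbert–Schmidt norm,
$$\Big\|\sum_{m\in\Phi}v_mv_m^*\Big\|^2\le r+\frac{r^2}g<\frac{r^2}{g-1}.$$
This matrix has trace $r$, so it has rank $g$. Hence $\Phi$ spans in the limit configuration, and therefore in $Z$. For $X$, all such flats are Galois conjugate. ∎

For an isotropic subspace $L\subset V$, embed $\Lambda^2L$ in $G$ by letting $a\wedge b$ act as
$$x\mapsto x+\langle x,a\rangle b+\langle x,b\rangle a.$$
On forms, $\omega\in\Lambda^2L$ acts by $m\mapsto m+\iota_\chi\omega$, where $\iota_\chi$ is contraction with the linear function $\chi=m|_L$.

Fix $X'\in\mathcal S$, and let $H\subset G$ be its stabilizer. For $m\in Z$, write $m'\in Q'$ for the corresponding form on $V'=J'[2]$. The group $H$ preserves $\mathcal A(X')$, so it acts on $Q'$ through $\mathrm{Sp}(V')$.

**Proposition 4.** $\ [G:H]\le 2^{O(g^{5/3})}$.

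*Proof.* Choose a basis $B$ in a $t$-dimensional flat of $X'$, and let $G_B$ be its pointwise stabilizer. The $G_B$-orbit of $X'$ lies in $\mathcal S(B,t)$, so
$$[G_B:G_B\cap H]\le2^{O(g\log g)}.$$

The $g$ forms in $B$ agree on a subspace of $V$ of dimension at least $g+1$. Hence they all vanish on some subspace $L$ of dimension $j=\lceil g^{2/3}\rceil$. Then $\Lambda^2L\subset G_B$, and $A=H\cap\Lambda^2L$ has dimension at least
$$\binom j2-O(g\log g)>jt.$$
So $\dim\iota_\chi A\ge t$ for some $\chi$ in a basis of $L^*$. Choose an odd $m$ with $m|_L=\chi$. The orbit $Am=m+\iota_\chi A$ is an odd flat of $X$. By Lemma 3 it contains a basis $B_1$ lying in a $t$-dimensional flat of $X$.

By (3), $A$ fixes at least $2^{2g-j-2}$ elements of $Z$. Its fixed flat in $Q'$ therefore has codimension at most $j+2$. A symplectic map fixing a flat pointwise moves every form by a vector orthogonal to the direction of that flat. Hence $Am$ lies in a flat of $X'$ of dimension $j+2$.

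Thus $B_1$ lies in a small flat for both curves, and
$$[G:H]\le[G:G_{B_1}]\cdot\#\mathcal S(B_1,j+2)\le N_g^{t+1}\,2^{O(gj)}.\qquad∎$$

**Lemma 5.** *Suppose $[G:H]\le2^{sg}$ with $s\ge1$. Then every Lagrangian $L\subset V$ has a subspace $L'$ of codimension at most $10s$ with $\Lambda^2L'\subset H$.*

*Proof.* Let $A^\perp$ be the space of alternating forms on $L$ annihilating $H\cap\Lambda^2L$. It has at most $2^{sg}$ elements, and it is stable under a subgroup of index at most $2^{sg}$ in $\mathrm{GL}(L)$. So the $\mathrm{GL}(L)$-orbit of each of its elements has size at most $2^{2sg}$. The forms of rank $r$ make up one orbit, of size at least $2^{r(g-1)/2-2}$. Hence all forms in $A^\perp$ have rank at most $5s$.

Let $\omega\in A^\perp$ have maximal rank $r$, and let $P$ be its radical. Suppose $\omega'\in A^\perp$ is nondegenerate on a subspace $P'\subset P$ of dimension $r'$. On the sum of $P'$ and a complement of $P$, the determinant $\det(x\omega+y\omega')$ is a binary form of degree $r+r'$. Its coefficient of $x^ry^{r'}$ is nonzero. It vanishes to order at least $r'$ at each of the three points of $\mathbb P^1(\mathbb F_2)$. Thus $r'\le r/2$.

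So passing from $L$ to $P$ costs codimension $r$ and at least halves the maximal rank. Repeating this, we reach a subspace $L'$ of codimension at most $10s$ on which $A^\perp$ vanishes. ∎

**Proposition 6.** *Let $\alpha\in V$. There are an orthogonal decomposition $V=U\oplus W$ with $\alpha\in U$ and $e=\dim U=O(g^{2/3})$, an isometric embedding $\psi:W\to V'$, and a set $E\subset Z$ with $\#E\le2^e$, such that:*

*(a) $m'(\psi a)=m(a)$ for all $a\in W$ and $m\in Z$;*

*(b) for $b\in\psi(W)^\perp$ and $m\in Z\setminus E$, the value $m'(b)$ depends only on $m|_U$.*

*Proof.* Apply Proposition 4 and Lemma 5 to two complementary Lagrangians. After shrinking, we get isotropic subspaces $L_1,L_2\subset\alpha^\perp$ of dimension $g-O(g^{2/3})$, dual to each other, with $\Lambda^2L_i\subset H$. Put $W=L_1\oplus L_2$ and $U=W^\perp$.

For $\Pi\subset L_i$ of dimension 2, 3 or 4, the fixed set of $\Lambda^2\Pi$ in $Z$ is $Z(\Pi)=\{m:m|_\Pi=0\}$. It is therefore the set of odd points of a flat of $Q'$. By (3), any subspace of $\mathcal A(X')$ with zero set $Z(\Pi)$ has dimension $\dim\Pi$. So the space $I(\Pi)$ of all functions in $\mathcal A(X')$ vanishing on $Z(\Pi)$ has that zero set and that dimension. Also $I(\Pi+\Pi')=I(\Pi)+I(\Pi')$ in this range of dimensions.

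Fix $0\ne a\in L_i$. As $\Pi$ runs over the planes of $L_i$ through $a$, the planes $I(\Pi)$ meet pairwise in lines and do not lie in a 3-dimensional space. Hence they share a nonzero function $f_a$. It vanishes on the union of the $Z(\Pi)$, which is $\{m(a)=0\}$.

Now suppose $m(a)=1$, and choose $0\ne b\in L_i$ with $m(b)=0$. By (2), no nonzero function in $\mathcal A(X')$ vanishes on both $\{m(a)=0\}$ and $\{m(b)=0\}$. So $f_a\ne f_b$, and they span $I(\langle a,b\rangle)$. Since $f_b(m)=0$ and $m\notin Z(\langle a,b\rangle)$, we get $f_a(m)=1$. Thus $f_a(m)=m(a)$ everywhere.

It follows that $m\mapsto m(a)$ belongs to $\mathcal A(X')$ for every $a\in W$. By (2) it equals $m'(\psi a)$ for a unique $\psi a\in V'$. Polarization shows that $\psi$ is a linear isometry. This proves (a).

For independent $a,b\in L_i$, the element $a\wedge b$ fixes the flat $\{m'(\psi a)=m'(\psi b)=0\}$ pointwise. Hence it fixes $\psi(W)^\perp$ pointwise. So the functions in (b) are invariant under the group generated by $\Lambda^2L_1$ and $\Lambda^2L_2$.

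These are opposite unipotent radicals in the simple group $\Omega(W,q_0)$, where $q_0$ is the form vanishing on $L_1$ and $L_2$, and they generate it. Its orbits on the forms on $W$ are $\{q_0\}$, the other even forms, and the odd forms. For odd $m$, the parity of $m|_W$ is determined by $m|_U$. So (b) holds with $E=\{m\in Z:m|_W=q_0\}$. ∎

## 4. Theta-hyperplanes at a nodal place

Assume (N). Extend the valuation to $\bar k$, and let $K$ be the completion and $k_0$ its residue field. Let $X_0$ be the stable reduction and $Y$ its normalization, of genus $h=g-1$. Let $p,q\in Y$ be the points over the node.

Use an integral basis of differentials on the stable model as coordinates. Each $m\in Z$ then has a reduction $\bar m\in|\omega_{X_0}|$, a hyperplane of $\mathbb P^{g-1}_{k_0}$. Let $n\in\mathbb P^{g-1}(k_0)$ be the image of the node. The hyperplanes through $n$ form $|\omega_Y|$.

We recall how theta-characteristics specialize ([Co], [H]; the terminology is that of [Ca]). Let $\alpha_0\in V$ be the nonzero class reducing into the kernel of $\mathrm{Pic}\,X_0\to\mathrm{Pic}\,Y$. Choose $\alpha_0^*$ with $\langle\alpha_0,\alpha_0^*\rangle=1$. Then $V_0=\{\alpha_0,\alpha_0^*\}^\perp$ is identified with $J(Y)[2]$, and $\eta_m=m|_{V_0}$ is a theta-characteristic of $Y$. There are two types of odd $m$.

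*Type 1:* $m(\alpha_0)=0$. Both $m$ and $m+\alpha_0$ specialize to the odd characteristic $\eta_m$. If $h^0(\eta_m)=1$, both hyperplanes reduce to the divisor of $|\omega_Y|$ given by $\eta_m$.

*Type 0:* $m(\alpha_0)=1$. The map $m\mapsto\eta_m$ is a bijection onto all theta-characteristics of $Y$. The limit of $m$ is a line bundle, whose pull-back $M_m$ to $Y$ is a square root of $\omega_Y(p+q)$. The hyperplane $\bar m$ is given by the square of a nonzero section of $M_m$. Specialization commutes with translation, so $M_m(-p)=\eta_m\otimes z$ for a fixed $z\in J(Y)$ with $2z=q-p\neq0$. In particular,
$$h^0(\eta_m\otimes z)=0\ \Longrightarrow\ n\notin\bar m.\tag{4}$$

Since $Y$ is arbitrary, many of these bundles may have extra sections. We locate enough of the others by means of tensors of small rank.

Let $R=H^0(J(Y),2\Theta)^*$, of dimension $2^h$. The theta group acts irreducibly on $R$, by operators $P_b$ with $b\in V_0$. The sections
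$$\xi_\eta(u,w)=\theta_\eta(u+w)\,\theta_\eta(u-w)$$
form a basis of $R^*\otimes R^*$. Each is nondegenerate, and is symmetric or skew according to the parity of $\eta$ [M1].

For $T\in R\otimes R$, put $T(\eta)=\langle T,\xi_\eta\rangle$, and let $\mathrm{supp}\,T$ be the set of $\eta$ with $T(\eta)\ne0$. Up to a constant independent of $\eta$, the operator $P_b\otimes P_b$ multiplies $T(\eta)$ by $(-1)^{\eta(b)}$.

**Lemma 7.** *(a) If $T\ne0$, then $\#\mathrm{supp}\,T\cdot\mathrm{rank}\,T\ge2^h$.*

*(b) Let $R_0\subset R$ have dimension at most $g^2$, and let $U_0\subset V_0$ have dimension at most $e<h$. Then the spaces $P_uR_0$, for $u\in\sigma U_0$, are linearly independent for all but a fraction $8^eg^42^{-h}$ of the $\sigma\in\mathrm{Sp}(V_0)$.*

*Proof.* (a) The tensors $(P_b\otimes P_b)T$ span a space of dimension at most $\#\mathrm{supp}\,T$. By irreducibility, their images span $R$.

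(b) For subspaces $R_1,R_2\subset R$, the mean of $\dim(R_1\cap P_bR_2)$ over $b$ is at most $2^{-h}\dim R_1\dim R_2$. Indeed, this mean is supermodular in $R_1$. So the largest $R_1$ maximizing its ratio to $\dim R_1$ is unique, hence invariant, hence equal to $R$.

Let $u_1,u_2,\dots$ be the image under a random $\sigma$ of a basis of $U_0$. Let $S_i$ be the sum of the $P_uR_0$ with $u$ in the span of $u_1,\dots,u_i$. Given $u_1,\dots,u_i$, Witt's theorem shows that $u_{i+1}$ is uniform in a set of density at least $2^{-i-1}$ in $V_0$. So $S_i\cap P_{u_{i+1}}S_i\ne0$ with probability at most $2^{i+1}4^ig^42^{-h}$. Sum over $i<e$. ∎

Write $\mathrm{ev}_w\in R$ for evaluation at $w\in J(Y)$. A point $x\ne n$ of $\mathbb P^{g-1}(k_0)$ gives, up to scale, a nonzero linear form on $H^0(\omega_Y)$, that is, a vector field $\partial_x$ on $J(Y)$. Let $\partial_x^2\in R$ be the second derivative at $0$ in a fixed symmetric local trivialization, and put
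$$T_x=\mathrm{ev}_0\otimes\partial_x^2-\partial_x^2\otimes\mathrm{ev}_0.$$

**Lemma 8.** *Let $x\neq n$.*

*(a) $T_x$ has rank 2 and its support consists of odd characteristics. If $m$ has type 1 and $\eta_m\in\mathrm{supp}\,T_x$, then $m$ and $m+\alpha_0$ have the same reduction, which misses $x$.*

*(b) $T_x$ is not an eigenvector of $P_b\otimes P_b$ for any $b\ne0$.*

*(c) At least $2^h$ hyperplanes of type 0 have reduction missing $x$.*

*Proof.* (a) For $a\in\Theta$, the section $\theta(w+a)\theta(w-a)$ vanishes at $w=0$. Its second derivative there is $\pm2(\partial_x\theta(a))^2$, which is nonzero for general $a$. So the rank is 2.

Since $T_x$ is skew, $T_x(\eta)=0$ for even $\eta$. For odd $\eta$, the value $T_x(\eta)$ is a nonzero multiple of $(\partial_x\theta_\eta(0))^2$. By the Riemann–Kempf theorem this is nonzero exactly when $h^0(\eta)=1$ and the corresponding hyperplane misses $x$.

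(b) If $T_x$ is an eigenvector, then $\mathrm{ev}_b$ lies in the span of $\mathrm{ev}_0$ and $\partial_x^2$. Applying this to the same sections gives $\theta(a+b)^2=c\,(\partial_x\theta(a))^2$ on $\Theta$. If $c=0$, then $b$ stabilizes $\Theta$, so $b=0$. Otherwise $\mathcal O(\Theta)$ and its translate by $b$ have isomorphic pull-backs to $\mathrm{Sym}^{h-1}Y$. Pull-back is injective on $\mathrm{Pic}^0$, so again $b=0$.

(c) Fix a square root $M$ of $\omega_Y(p+q)$. For $w\in J(Y)$, let $s_w\in H^0(M\otimes w)$ be the section given by the maximal minors of a matrix computing the cohomology. It is nonzero exactly when $h^0(M\otimes w)=1$. The product $s_ws_{-w}$ is a section of $\omega_Y(p+q)\boxtimes\mathcal O(2\Theta)$. Evaluating at $x$ gives $\varphi_x\in H^0(2\Theta)$. This is nonzero, because the hyperplane spanned by $h$ general points of $Y$ misses $x$.

By nondegeneracy, $\varphi_x(w)=\langle\nu\otimes\mathrm{ev}_w,\xi_{\eta}\rangle$ for a fixed $\eta$ and some $\nu\ne0$. So for $b\in V_0$, we have $\varphi_x(b)\ne0$ exactly when $\eta+b\in\mathrm{supp}(\nu\otimes\mathrm{ev}_0)$. By Lemma 7(a) this holds for at least $2^h$ values of $b$. For each of them $h^0(M\otimes b)=1$, and the hyperplane $s_b^2$ misses $x$. ∎

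The last lemma is all we shall need about the degeneration of the second curve. Let $X'_0\subset\mathbb P^{g-1}_{k_0}$ be the support of the flat limit of $X'$. It has pure dimension one, and is otherwise arbitrary.

**Lemma 9.** *Let $\delta\in V'$. Suppose that for each component $\Gamma$ of $X'_0$ there are $m_1,m_2\in Z$ with $m_1'-m_2'=\delta$ and $\bar m_1=\bar m_2\not\supset\Gamma$. Then $\delta$ is a finite sum $\sum_x\delta_x$, indexed by closed points of $X'_0$, such that $m'(\delta_x)$ is constant on $\{m\in Z:x\notin\bar m\}$.*

*Proof.* We use étale cohomology of the Berkovich curve $X'^{\,\mathrm{an}}_K$ [Ber]. It identifies $V'$ with $H^1(X'^{\,\mathrm{an}}_K,\mathbb Z/2)$, and the Weil pairing with the cup product. The class $m_1'-m_2'$ is the double cover given by $\sqrt{l_1/l_2}$, where $l_i$ is an equation of $m_i$. The residue characteristic is not 2, so this cover splits on the open set $\{|l_1/l_2-1|<1\}$.

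Choose a finite set $\Sigma\subset X_0'$ containing the intersections of distinct components, and the intersection of each $\Gamma$ with the hyperplane given for it. The tubes $]x[$ over the points $x\in\Sigma$ are disjoint and open. Their complement is the disjoint union of the compact sets lying over the $\Gamma\setminus\Sigma$. By hypothesis $\delta$ splits near each of these.

The exact sequence of an open set and its complement now gives $\delta=\sum\delta_x$, with $\delta_x$ in the image of $H^1_c(\,]x[\,,\mathbb Z/2)$. If $\bar m_1$ and $\bar m_2$ miss $x$, we can scale their equations so that $|l_1/l_2-1|<1$ on $]x[$. Then $m_1'-m_2'$ vanishes on $]x[$, so
$$m_1'(\delta_x)-m_2'(\delta_x)=\langle m_1'-m_2',\delta_x\rangle=0.\qquad∎$$

## 5. Recovering the curve

**Theorem 10.** *There is an absolute constant $g_0$ with the following property. Let $X\subset\mathbb P^{g-1}$ be a canonical curve of genus $g\ge g_0$, defined over $k\subset\mathbb C$ and satisfying (G) and (N). If $X'\subset\mathbb P^{g-1}_{\mathbb C}$ is any canonical curve with $\theta(X')=\theta(X)$, then $X'=X$.*

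*Proof.* Fix $0\ne\alpha\in V$. By Proposition 1, it suffices to show that the function $m\mapsto m(\alpha)$ belongs to $\mathcal A(X')$.

Take $U,W,\psi,E,e$ as in Proposition 6. Choose $\alpha^*\in U$ with $\langle\alpha,\alpha^*\rangle=1$, and put $U_0=U\cap\{\alpha,\alpha^*\}^\perp$. Fix a form $\chi$ on $U$ with $\chi(\alpha)=0$. For odd $m$ with $m|_U=\chi$ and $m,m+\alpha\notin E$, put
$$\delta=(m+\alpha)'-m'\neq0.$$
By Proposition 6(a), $\delta\in\psi(W)^\perp$. By 6(b), $\delta$ does not depend on $m$.

We shall prove that $m'(\delta)$ is constant on the $4^{g-1}$ elements of $Z$ with $m(\alpha)=1$. By (2), this gives $m'(\delta)=m(\alpha)$ for all $m$, as required.

*Part 1: choosing a conjugate.* Let $\sigma\in G$ satisfy $\sigma\alpha=\alpha_0$, and take $\alpha_0^*=\sigma\alpha^*$ in Section 4. Let $R_0$ be the span of $\mathrm{ev}_0$, $\mathrm{ev}_z$ and all the $\partial_x^2$; its dimension is at most $g^2$. Call $\sigma$ *admissible* if the spaces $P_uR_0$, for $u\in\sigma U_0$, are independent. Apply Lemma 7(b) for each value of $\sigma\alpha^*$. The fraction of inadmissible $\sigma$ is at most $2^{-g+o(g)}$.

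Let $m_*\in Z$ satisfy $m_*(\alpha)=1$. As $\sigma$ varies, $\sigma m_*$ is uniformly distributed among the hyperplanes of type 0. By [PSM, Theorem 1.1], in characteristic $\ne2$ every translate of a principal theta divisor in dimension $h$ misses at least $3^h$ of the 2-torsion points. By (4), the reduction of $\sigma m_*$ therefore misses $n$ for a fraction at least $(3/4)^h$ of the $\sigma$. So it misses $n$ for some admissible $\sigma$.

Conjugating $X'$ and all its data by an admissible $\sigma$, we may assume $\sigma=1$. It now suffices to prove:

**(5)** $m'(\delta)$ *takes a single value on the type 0 hyperplanes which lie outside $E$ or whose reduction misses $n$.*

Indeed, the value outside $E$ does not depend on $\sigma$, and each $m_*$ is covered by some admissible $\sigma$.

We shall use one consequence of admissibility. Let $0\ne T\in R_0\otimes R_0$ have rank at most 2. Multiply $T(\eta)$ by the indicator function of a set $\{\eta:\eta|_{U_0}=\text{const}\}$. The result is a combination of the $(P_u\otimes P_u)T$, for $u\in U_0$, with nonzero coefficients. It is therefore nonzero, of rank at most $2^{e+1}$. Lemma 7(a) gives:

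**(6)** *each set $\{\eta:\eta|_{U_0}=\text{const}\}$ contains at least $2^{h-e-1}>2\,\#E$ points of $\mathrm{supp}\,T$.*

*Part 2: decomposing $\delta$.* Let $\Gamma$ be a component of $X_0'$, and pick $x\in\Gamma\setminus\{n\}$. By (6) applied to $T_x$, there is an odd $m$ with $m|_U=\chi$, with $\eta_m\in\mathrm{supp}\,T_x$, and with $m,m+\alpha\notin E$. By Lemma 8(a), $m$ and $m+\alpha$ have the same reduction, and it does not contain $\Gamma$. So Lemma 9 gives $\delta=\sum\delta_x$.

*Part 3: $\delta_x=0$ for $x\ne n$.* Let $c$ be the value of $m'(\delta_x)$ on the hyperplanes whose reduction misses $x$. By Proposition 6, $m'(\delta_x)$ agrees outside $E$ with a function
$$\ell(m)=m(a)+f(m|_U),\qquad a\in W,$$
which is defined on all of $Q$.

Fix $\varepsilon\in\mathbb F_2$. For a form $\eta$ on $V_0$, let $m_\eta$ be its extension with $m_\eta(\alpha)=0$ and $m_\eta(\alpha^*)=\varepsilon$. Define a tensor $T'$ by
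$$T'(\eta)=(-1)^{\ell(m_\eta)+c}\,T_x(\eta).$$
The Fourier expansion of $(-1)^{f+c}$, as a function of $\eta|_{U_0}$, gives
$$T'=\sum_{u\in U_0}c_u\,(P_{a+u}\otimes P_{a+u})T_x .$$

By Lemma 8(a), the support of $T'-T_x$ has at most $\#E$ elements. Its rank is at most $2^{e+1}+2$. So $T'=T_x$ by Lemma 7(a).

By admissibility, the rank of $T'$ is twice the number of nonzero $c_u$. Hence exactly one $c_u$ is nonzero, and $T_x$ is an eigenvector of $P_{a+u}\otimes P_{a+u}$. Lemma 8(b) gives $a+u=0$, so $a=u=0$. The Fourier expansion is thus constant, and $\ell(m_\eta)=c$ for all $\eta$. As $\varepsilon$ was arbitrary, $\ell=c$ on all hyperplanes of type 1.

By Lemma 8(c), some $m_1\notin E$ of type 0 has reduction missing $x$, so $\ell(m_1)=c$. Since $a=0$, we have $\ell(m)=c$ whenever $m|_U=m_1|_U$. By (2) and (3), the equation $m'(\delta_x)=c$ therefore has at least
$$4^{g-1}-2^{g-1}+2^{2g-e-2}-\#E>4^{g-1}$$
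solutions in $Z$. By (2) for $X'$, this forces $\delta_x=0$.

*Part 4: proof of (5).* We now have $\delta=\delta_n$. So $m'(\delta)$ takes a single value $c$ on the hyperplanes whose reduction misses $n$.

The Kummer map of $J(Y)$ separates $z$ from $0$, so the tensors
$$T^\pm=\mathrm{ev}_z\otimes\mathrm{ev}_0\pm\mathrm{ev}_0\otimes\mathrm{ev}_z$$
are nonzero. Their supports are the even, respectively odd, $\eta$ with $\theta_\eta(z)\ne0$.

For $m$ of type 0, prescribing $m|_U$ amounts to prescribing $\eta_m|_{U_0}$ and the parity of $\eta_m$. By (6) and (4), each such restriction is attained by some $m\notin E$ whose reduction misses $n$. Since $\delta\in\psi(W)^\perp$, Proposition 6(b) gives $m'(\delta)=c$ for every $m\notin E$ of type 0. This proves (5), and the theorem. ∎

**Corollary 11.** *Consider a family of stable curves of genus $g\ge g_0$ over a smooth irreducible complex variety, with smooth general fibre. Suppose that its monodromy modulo 2 is $\mathrm{Sp}_{2g}(\mathbb F_2)$, and that some fibre is irreducible with exactly one node. Then the general fibre is determined, among all canonical curves, by its theta-hyperplanes.*

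*Proof.* Descend the family to a countable algebraically closed field, and embed the function field $k$ of the base in $\mathbb C$. The generic fibre satisfies (G), so it is not hyperelliptic. Near the given nodal fibre, the singular fibres form a divisor with one-nodal general member. Its valuation gives (N).

The fibres sharing their theta-hyperplanes with another curve form a constructible set. By Theorem 10 this set misses the generic point. ∎

*Remark.* Let $S$ be a smooth simply connected projective surface, and let $L$ be sufficiently ample with $K_S+L$ not divisible by 2. By [BS], the monodromy of $|L|$ is an $r$-spin mapping class group with $r$ odd. Such a group surjects onto $\mathrm{Sp}_{2g}(\mathbb F_2)$ [Sal]. A Lefschetz pencil has the same monodromy as $|L|$. So, for $g\ge g_0$, all but finitely many members of *every* Lefschetz pencil in $|L|$ are determined by their theta-hyperplanes. For plane curves of even degree, the required monodromy statement is in [Bea].

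Families with orthogonal monodromy, and curves with potentially good reduction everywhere, are not covered by this proof.

## References

[Bea] A. Beauville: *Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections complètes.* Lecture Notes in Math. 1194, Springer, 1986.

[Ber] V. Berkovich: *Étale cohomology for non-Archimedean analytic spaces.* Publ. Math. IHÉS 78 (1993).

[BS] I. Banerjee, N. Salter: *Monodromy and vanishing cycles for sufficiently ample linear systems on simply connected surfaces.* arXiv:2512.04018.

[Ca] L. Caporaso: *On modular properties of odd theta-characteristics.* arXiv:math/0011154.

[CH] M. Cornalba, J. Harris: *Divisor classes associated to families of stable varieties, with applications to the moduli space of curves.* Ann. Sci. ENS 21 (1988).

[CL] T. Ö. Çelik, D. Lehavi: *Reconstruction of curves from their theta hyperplanes in genera 6 and 7.* arXiv:2401.02235.

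[Co] M. Cornalba: *Moduli of curves and theta-characteristics.* Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989.

[CS1] L. Caporaso, E. Sernesi: *Recovering plane curves from their bitangents.* J. Algebraic Geom. 12 (2003).

[CS2] L. Caporaso, E. Sernesi: *Characterizing curves by their odd theta-characteristics.* J. reine angew. Math. 562 (2003).

[F] J. Forster: *A linear lower bound on the unbounded error probabilistic communication complexity.* J. Comput. System Sci. 65 (2002).

[Gr] S. Grushevsky: *Explicit upper bound for the Weil–Petersson volumes.* Math. Ann. 321 (2001).

[GSM] S. Grushevsky, R. Salvati Manni: *Gradients of odd theta functions.* J. reine angew. Math. 573 (2004).

[H] J. Harris: *Theta-characteristics on algebraic curves.* Trans. AMS 271 (1982).

[K] E. Kani: *The number of curves of genus two with elliptic differentials.* J. reine angew. Math. 485 (1997).

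[L1] D. Lehavi: *Any smooth plane quartic can be reconstructed from its bitangents.* Israel J. Math. 146 (2005).

[L2] D. Lehavi: *Effective reconstruction of generic genus 4 curves from their theta hyperplanes.* arXiv:1001.1237.

[M1] D. Mumford: *On the equations defining abelian varieties I.* Invent. Math. 1 (1966).

[M2] D. Mumford: *Theta characteristics of an algebraic curve.* Ann. Sci. ENS 4 (1971).

[PSM] G. Pareschi, R. Salvati Manni: *2-torsion points on theta divisors.* arXiv:1907.07084.

[Sa] R. Sasaki: *Modular forms vanishing at the reducible points of the Siegel upper-half space.* J. reine angew. Math. 345 (1983).

[Sal] N. Salter: *Monodromy and vanishing cycles in toric surfaces.* Invent. Math. 216 (2019).

[ST] G. Schumacher, S. Trapani: *Estimates of Weil–Petersson volumes via effective divisors.* Comm. Math. Phys. 222 (2001).

**Mathematics Subject Classification:** 14H42, 14H10, 11G30.
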